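\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title[Brunn--Minkowski inequalities and log-concavity]
{The Brunn--Minkowski inequality for the 2-Hessian eigenvalue without convexity, and the exact range of log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first eigenvalue of the $2$-Hessian operator satisfies the Brunn--Minkowski inequality on all bounded open subsets of $\R^n$, $n\ge3$. Among convex or smooth strictly mean convex domains, equality occurs only for homothetic convex sets. The first eigenfunction is strictly log-concave in every bounded convex domain. On the other hand, for every $3\le k\le n-1$ we construct a smooth uniformly convex domain whose first $k$-Hessian eigenfunction has a nonconvex sublevel set. Thus log-concavity holds in all smooth uniformly convex domains exactly when $k\in\{1,2,n\}$.
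\end{abstract}

\maketitle

\section{Introduction}

Brascamp and Lieb \cite{BL} proved that the first Dirichlet eigenfunction of the Laplacian in a convex domain is log-concave, and that the eigenvalue satisfies a Brunn--Minkowski inequality. Their inequality does not require convexity of the sets. Its equality case for convex bodies is due to Colesanti \cite{Col}. For the Monge--Amp\`ere eigenvalue the inequality and its equality case were obtained by Salani \cite{Sal05}, and Le \cite{Le} recently settled the equality case for nonsmooth convex domains.

Between these two operators lie the Hessian operators $\sigma_k(D^2u)$, the elementary symmetric functions of the eigenvalues of $D^2u$. Let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$, and call $u$ \emph{admissible} if $D^2u\in\Gamma_k$. In a smooth bounded strictly $(k-1)$-convex domain, Wang \cite{W94} showed that
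\begin{equation}\label{eq:eig}
\sigma_k(D^2u)=\lambda_k(\Omega)(-u)^k,\quad u<0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega
\end{equation}
has an admissible solution $u\in C^\infty(\Omega)\cap C^{1,1}(\overline\Omega)$ for exactly one $\lambda_k(\Omega)>0$, and that $u$ is unique up to a positive factor. For $k=2$ the natural domains are therefore the strictly mean convex ones.

Convexity properties and Brunn--Minkowski inequalities for $k=2$, $n=3$ were found by Ma and Xu \cite{MX}, Liu, Ma and Xu \cite{LMX}, and Salani \cite{Sal12}. Li, Ma, Qiu and Salani \cite{LMQS} (see also \cite{LMS}, and \cite{CLM} for a complex analogue) treated $k=2$, $n\ge4$. For smooth uniformly convex domains they proved that $-u$ is strictly log-concave and that $\lambda_2^{-1/4}$ is concave under Minkowski addition, with equality only for homothetic sets. They also found a nonconvex sublevel set for $\sigma_3(D^2u)=1$ in $\R^4$, and left open the log-concavity of eigenfunctions for $3\le k\le n-1$. Here we remove the convexity assumption from their inequality, remove the regularity assumptions from their log-concavity theorem, and decide the remaining values of $k$.

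Let $\cD$ be the class of bounded domains that are either convex, or smooth with positive mean curvature. In Section~2 we define $\lambda(\Omega)$ for every nonempty bounded open set. We show that for $\Omega\in\cD$ it is the classical eigenvalue $\lambda_2(\Omega)$. Throughout, $0<t<1$ and $\Omega_t=(1-t)\Omega_0+t\Omega_1$.

\begin{theorem}\label{thm:bm}
Let $n\ge3$, and let $\Omega_0,\Omega_1,\Omega\subset\R^n$ be nonempty bounded open sets with $\Omega\supset\Omega_t$. Then
\begin{equation}\label{eq:bm}
\lambda(\Omega)^{-1/4}\ge(1-t)\lambda(\Omega_0)^{-1/4}+t\lambda(\Omega_1)^{-1/4}.
\end{equation}
If $\Omega_0,\Omega_1,\Omega\in\cD$, equality holds if and only if $\Omega_0$ and $\Omega_1$ are convex and homothetic and $\Omega=\Omega_t$.
\end{theorem}

\begin{theorem}\label{thm:lc}
Let $n\ge3$ and let $\Omega\subset\R^n$ be any bounded convex domain. For $k=2$, problem \eqref{eq:eig} has an admissible solution $u\in C^\infty(\Omega)\cap C(\overline\Omega)$, unique up to a positive factor, and
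\[
D^2\bigl(-\log(-u)\bigr)>0\qquad\text{in }\Omega.
\]
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of \cite{LMQS}. The proofs there use Legendre transforms and a convexity property of a function of positive definite matrices, neither of which is available in a nonconvex domain. Crasta and Fragal\`a \cite{CF} treated nonconvex sets by infimal convolution of viscosity supersolutions, and we follow that scheme. However, in our sign convention they need an operator that is convex in the Hessian, while $\sigma_2^{1/2}$ is concave. The new ingredient is a variational formula, Lemma~\ref{lem:formula}, valid for symmetric matrices of any signature. It also extends the inequality for the torsion problem
\begin{equation}\label{eq:tor}
\sigma_k(D^2u)=1\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}

\begin{theorem}\label{thm:tor}
Let $n\ge3$, and let $\Omega_0,\Omega_1$ and $\Omega\supset\Omega_t$ be smooth bounded domains with positive mean curvature. The admissible solutions $u_0,u_1,u$ of \eqref{eq:tor} with $k=2$ satisfy
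\[
\|u\|_{L^1}^{1/(n+2)}\ge(1-t)\|u_0\|_{L^1}^{1/(n+2)}+t\|u_1\|_{L^1}^{1/(n+2)}.
\]
\end{theorem}

We next show that Theorem~\ref{thm:lc} extends to no other intermediate Hessian operator.

\begin{theorem}\label{thm:counter}
Let $3\le k\le n-1$. There is a smooth bounded uniformly convex domain in $\R^n$ in which the admissible solution of \eqref{eq:eig} and the admissible solution of \eqref{eq:tor} each have a nonconvex sublevel set.
\end{theorem}

For $k=1$ log-concavity is proved in \cite{BL}, and for $k=n$ the eigenfunction itself is convex. We therefore obtain a complete classification.

\begin{corollary}
For $1\le k\le n$ the following are equivalent:
\begin{enumerate}
\item[(a)] in every smooth bounded uniformly convex domain of $\R^n$, the solution of \eqref{eq:eig} has $-u$ log-concave;
\item[(b)] in every such domain, $u$ has convex sublevel sets;
\item[(c)] $k\in\{1,2,n\}$.
\end{enumerate}
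\end{corollary}

As in \cite{W14,LMQS}, the counterexample is a long domain with slowly varying cross-sections. For eigenfunctions there is an additional difficulty: decay along the long directions tends to restore convexity. We therefore place the defect in a thin boundary layer of an almost exact cylinder. There the equation reduces to a degenerate Monge--Amp\`ere equation, which we treat by a partial Legendre transform, as in \cite{LS}. Whether $\lambda_k$ satisfies a Brunn--Minkowski inequality for $3\le k\le n-1$ is not decided here.

Section~2 collects known estimates and defines $\lambda$. Section~3 contains the matrix inequality. Theorems~\ref{thm:bm}--\ref{thm:tor} are proved in Section~4, and Theorem~\ref{thm:counter} in Section~5.

\section{Preliminaries}

We write $S^n$ for the symmetric matrices and $H[\xi]=\langle H\xi,\xi\rangle$. The cone $\Gamma_k$ is convex and stable under addition of positive semidefinite matrices. On it $\sigma_k^{1/k}$ is concave and increasing, and $(\sigma_k^{ij})=(\partial\sigma_k/\partial M_{ij})$ is positive definite. Concavity gives
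\begin{equation}\label{eq:garding}
\sigma_k^{ij}(M)N_{ij}\ge k\,\sigma_k(M)^{(k-1)/k}\sigma_k(N)^{1/k},\qquad M,N\in\Gamma_k .
\end{equation}
In smooth bounded strictly $(k-1)$-convex domains, \eqref{eq:tor} has a unique admissible solution, smooth up to the boundary \cite{CNS}.

\subsection{Known estimates}
We use the following results.

\smallskip
\noindent\textbf{Interior estimates} (Chou and Wang \cite{CW}; see also \cite[Section~4]{W09}). Let $u$ be a smooth admissible solution of $\sigma_k(D^2u)=\Lambda(-u)^k$ with $-1\le u<0$, where $\Lambda$ ranges in a compact subset of $(0,\infty)$. If $u$ is defined in $B_r(z)$, then $|Du(z)|\le C(r)$. Moreover, let $G$ be a bounded open set and $w$ a smooth function with $D^2w\in\overline\Gamma_k$, $u<w\le-\eps<0$ in $G$, and $u=w$ on $\partial G$. Then
\begin{equation}\label{eq:pog}
(w-u)^4|D^2u|\le C\quad\text{in }G,
\end{equation}
where $C$ depends only on $n$, $k$, $\eps$, the range of $\Lambda$, and bounds for $\operatorname{diam}G$ and $\sup_G(|Du|+|Dw|)$.

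\smallskip
\noindent\textbf{Constant rank} (\cite[Theorem~4.1]{LMQS}, an application of the theorem of Bian and Guan \cite{BG}). Let $v\in C^4$ satisfy $D^2v\ge0$, $D^2v-Dv\otimes Dv\in\Gamma_2$ and $\sigma_2(D^2v-Dv\otimes Dv)=\Lambda>0$ in a connected open set. Then $D^2v$ has constant rank.

\subsection{The eigenvalue of an open set}
Let $\Omega$ be a nonempty bounded open set and $\Lambda>0$. A \emph{$\Lambda$-supersolution in $\Omega$} is a continuous function $h\le0$ on $\R^n$, not identically zero and vanishing outside $\Omega$, with the following property: if $\phi\in C^2$ touches $h$ from below at $z$, $h(z)<0$ and $D^2\phi(z)\in\Gamma_2$, then $\sigma_2(D^2\phi(z))\le\Lambda h(z)^2$. Define
\[
\lambda(\Omega)=\inf\{\Lambda>0:\text{ there is a $\Lambda$-supersolution in }\Omega\}.
\]
For related characterizations of principal eigenvalues see \cite{BCPR,BP}. The functional $\lambda$ is translation invariant, homogeneous of degree $-4$, and nonincreasing under inclusion.

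Put
\[
\cS_\Lambda=\{M\in\Gamma_2:\sigma_2(M)>\Lambda\}.
\]
This set is open, and $\cS_\Lambda+\overline\Gamma_2\subset\cS_\Lambda$. Since $D^2(-e^{-\phi})=e^{-\phi}(D^2\phi-D\phi\otimes D\phi)$, the supersolution condition says that
\begin{equation}\label{eq:logsuper}
D^2\phi-D\phi\otimes D\phi\notin\cS_\Lambda\quad\text{wherever $\phi$ touches $-\log(-h)$ from below.}
\end{equation}

Every $\Omega\in\cD$ carries a function $\psi\in C^\infty(\Omega)\cap C(\overline\Omega)$ with
\begin{equation}\label{eq:psi}
D^2\psi\in\Gamma_2,\qquad\sigma_2(D^2\psi)\ge1,\qquad\psi|_{\partial\Omega}=0 .
\end{equation}
In the smooth case take the solution of \eqref{eq:tor}. In the convex case take the convex solution of $\det D^2\psi=1$ with zero boundary values \cite{CY}. The next proof adapts a standard argument for linear operators \cite{BNV}.

\begin{lemma}\label{lem:comp}
Let $\Omega\in\cD$, and let $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ be a negative admissible solution of $\sigma_2(D^2u)=\mu^2u^2$, $\mu>0$, vanishing on $\partial\Omega$. Then every $\mu^2$-supersolution $h$ in $\Omega$ is a positive multiple of $u$. Moreover, $\lambda(\Omega)=\mu^2$.
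\end{lemma}

\begin{proof}
Choose $z_0$ with $h(z_0)<0$. Let $E=\{\psi\le-1/(2\mu)\}\cup\{z_0\}$, a compact subset of $\Omega$, and let $c=\max_Eh/u>0$. For $\delta>0$ the function $\phi=cu+\delta(\psi-1/(2\mu))$ is negative on $\overline\Omega$. By concavity,
\[
\sigma_2(D^2\phi)^{1/2}\ge c\mu|u|+\delta>\mu|\phi|\qquad\text{in }\Omega\setminus E .
\]
We have $h/\phi<1$ on $E\cup\partial\Omega$. If $\theta=\max_{\overline\Omega}h/\phi\ge1$, then $\theta\phi$ touches $h$ from below in $\Omega\setminus E$, contradicting the last display. Letting $\delta\to0$ gives $h\ge cu$, with equality at a point of $E$.

Suppose the contact set is not all of $\Omega$. Choose a closed ball $\overline{B}_r(z_1)\subset\Omega$ meeting it only at a point $z_2\in\partial B_r(z_1)$. Put $\chi=e^{-a|z-z_1|^2}-e^{-ar^2}$, with $a$ so large that $\sigma_2^{ij}(D^2u)\chi_{ij}>0$ on a small closed ball $B'$ centered at $z_2$. For small $\eps>0$, the function $h-cu-\eps\chi$ is positive on $\partial B'$ and vanishes at $z_2$, so it has an interior minimum. At that point
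\[
\sigma_2(cD^2u+\eps D^2\chi)>\mu^2c^2u^2\ge\mu^2h^2,
\]
a contradiction. Hence $h=cu$.

Finally, $u$ extended by zero is a $\mu^2$-supersolution. A $\Lambda$-supersolution with $\Lambda<\mu^2$ would be a multiple of $u$, and testing it with itself would give $\mu^2\le\Lambda$.
\end{proof}

In particular $\lambda=\lambda_2$ on smooth strictly mean convex domains. Comparison with balls shows that $0<\lambda(\Omega)<\infty$ for all $\Omega$.

\begin{lemma}\label{lem:exist}
Every $\Omega\in\cD$ has an eigenfunction $u$ as in Lemma~\ref{lem:comp}.
\end{lemma}

\begin{proof}
By \cite{W94} only the convex case needs a proof. Exhaust $\Omega$ by an increasing sequence of smooth uniformly convex domains $K_j$, with eigenfunctions normalized by $\min u_j=-1$. The numbers $\lambda(K_j)$ decrease to a positive limit, so comparison gives $C\psi\le u_j\le0$. By the gradient estimate, a subsequence converges locally uniformly to a subharmonic function $u$ with $C\psi\le u\le0$ and $\min u=-1$. Thus $u<0$ in $\Omega$, and $u$ vanishes continuously on $\partial\Omega$.

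The sets $\{u_j<-\eps\}$ lie in a fixed compact subset of $\Omega$. So \eqref{eq:pog} with $w=-\eps$ bounds $D^2u_j$ locally uniformly. The Evans--Krylov and Schauder estimates give convergence in $C^\infty_{\rm loc}$.
\end{proof}

\section{A matrix inequality without positivity}

At a minimizing pair of an infimal convolution, the Hessians satisfy
\begin{equation}\label{eq:block}
H[(1-t)\xi_0+t\xi_1]\le(1-t)H_0[\xi_0]+tH_1[\xi_1]\qquad\text{for all }\xi_0,\xi_1\in\R^n .
\end{equation}
The aim of this section is the following result, in which the matrices may be indefinite.

\begin{theorem}\label{thm:matrix}
Let $\Lambda>0$ and $p\in\R^n$, and let $H_0,H_1,H\in S^n$ satisfy \eqref{eq:block}.
\begin{enumerate}
\item[(i)] If $H_i-p\otimes p\notin\cS_\Lambda$ for $i=0,1$, then $H-p\otimes p\notin\cS_\Lambda$.
\item[(ii)] Suppose that $p\ne0$ and that $H_0-p\otimes p$, $H_1-p\otimes p$ and $H-p\otimes p$ all lie in $\Gamma_2\cap\{\sigma_2=\Lambda\}$. Then $H\ge0$, and either $H_0=H_1=H$ or $\operatorname{rank}H\le2$.
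\end{enumerate}
\end{theorem}

Assume for now that $p\neq0$. Choose an orthonormal basis with $e_n=p/|p|$, and let $P$ be the projection onto $e_n^\perp$. For $H\in S^n$ put $T=\Tr(PH)$ and
\[
\Psi(H)=\frac{\sigma_2(H)-\Lambda}{T}\quad\text{if }T>0,\qquad\Psi(H)=-\infty\quad\text{if }T\le0 .
\]
The matrix $M=H-p\otimes p$ has $\sigma_2(M)=\sigma_2(H)-|p|^2T$ and $T=\Tr M-M_{nn}$. If $\sigma_2(M)>0$, then $(\Tr M)^2>|M|^2\ge M_{nn}^2$, so $T$ and $\Tr M$ have the same sign. Hence
\begin{equation}\label{eq:equiv}
H-p\otimes p\in\cS_\Lambda\iff\Psi(H)>|p|^2 .
\end{equation}

Let $\omega_r=1/2$ for $r<n$ and $\omega_n=1$. For $z=(z_1,\dots,z_n)\in(e_n^\perp)^n$ and $c\in\R$ define
\begin{equation}\label{eq:Q}
Q_H(z,c)=\sum_{r=1}^n\omega_r\Bigl(H[e_r+z_r]+\sum_{i<j<n}H[z_{r,i}e_j-z_{r,j}e_i]\Bigr)+\sum_{i<n}H[ce_i]-2\sqrt\Lambda\,c .
\end{equation}

\begin{lemma}\label{lem:formula}
For every $H\in S^n$ we have $\Psi(H)=\inf_{z,c}Q_H(z,c)$. If $T>0$, the unique minimizer is $z_r=-PHe_r/T$, $c=\sqrt\Lambda/T$.
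\end{lemma}

\begin{proof}
For $\zeta\in e_n^\perp$, expansion gives $\sum_{i<j<n}H[\zeta_ie_j-\zeta_je_i]=T|\zeta|^2-H[\zeta]$. Therefore
\[
Q_H(z,c)=\sum_{r=1}^n\omega_r\bigl(H_{rr}+2\langle PHe_r,z_r\rangle+T|z_r|^2\bigr)+Tc^2-2\sqrt\Lambda\,c .
\]
If $T\le0$, let $c\to+\infty$. If $T>0$, the minimizer is as stated, and the minimum is
\[
H_{nn}+\frac T2-\frac1T\Bigl(|PHe_n|^2+\frac12\sum_{r<n}|PHe_r|^2+\Lambda\Bigr)=\frac{\sigma_2(H)-\Lambda}{T}.\qedhere
\]
\end{proof}

The point of \eqref{eq:Q} is that $H$ is evaluated only on vectors that depend affinely on $(z,c)$, with fixed positive weights. We can therefore insert these vectors into \eqref{eq:block}, in the spirit of the concavity maximum principles of Korevaar \cite{Kor} and Kennington \cite{Ken}.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
\textbf{Step 1: the inequality.} Let $(z,c)=(1-t)(z^0,c^0)+t(z^1,c^1)$. Applying \eqref{eq:block} to each term of \eqref{eq:Q} gives
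\begin{equation}\label{eq:chain}
\Psi(H)\le Q_H(z,c)\le(1-t)Q_{H_0}(z^0,c^0)+tQ_{H_1}(z^1,c^1).
\end{equation}
Taking infima and using \eqref{eq:equiv} proves (i) for $p\ne0$. If $H_i\notin\cS_\Lambda$, then $H_i-p\otimes p\notin\cS_\Lambda$ for all $p$. So the case $p=0$ follows by letting $p\to0$, since $\cS_\Lambda$ is open.

\smallskip
\textbf{Step 2: equality.} In (ii), the traces $T_0,T_1,T$ are positive and $\Psi(H_0)=\Psi(H_1)=\Psi(H)=|p|^2$. Let $(z^i,c^i)$ minimize $Q_{H_i}$. Then \eqref{eq:chain} is a chain of equalities. Thus $(z,c)$ minimizes $Q_H$, and every pair $(\xi_0,\xi_1)$ used in Step~1 gives equality in \eqref{eq:block}. A nonnegative quadratic form has zero gradient where it vanishes, so for each such pair
\begin{equation}\label{eq:null}
H_0\xi_0=H_1\xi_1=H\bigl((1-t)\xi_0+t\xi_1\bigr).
\end{equation}
The pairs $(c^0e_i,c^1e_i)$, $i<n$, give
\begin{equation}\label{eq:prop}
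H_0P/T_0=H_1P/T_1=HP/T .
\end{equation}
Transposing, we find $z^0=z^1=z$. Hence \eqref{eq:null} shows that $H_0,H_1,H$ agree on each vector $e_r+z_r$.

Suppose $T_0=T_1$. Then $c=c^0$, so $T=T_0$. The three matrices agree on $e_n^\perp$ and on $e_n+z_n$, so they are equal. Now \eqref{eq:block} reads $t(1-t)H[\xi_0-\xi_1]\ge0$, that is, $H\ge0$.

Suppose $T_0\ne T_1$. For $r<n$ we have $e_r+z_r\in e_n^\perp$, so \eqref{eq:prop} forces $H(e_r+z_r)=0$. With $N=PHP/T$ this says $H(P-N)=0$. It follows that $N^2=N$. Since $\Tr N=1$, the projection $P-N$ has rank $n-2$, and so $\operatorname{rank}H\le2$. As $H\in\Gamma_2$, its two remaining eigenvalues have positive sum and positive product. Thus $H\ge0$.
\end{proof}

For $H_0,H_1>0$, the matrix $H=((1-t)H_0^{-1}+tH_1^{-1})^{-1}$ satisfies \eqref{eq:block}. So \eqref{eq:chain} also recovers the convexity of $A\mapsto\Psi(A^{-1})$, which was obtained in \cite{LMQS} from the theory of hyperbolic polynomials.

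\section{Proofs of Theorems \ref{thm:bm}, \ref{thm:lc} and \ref{thm:tor}}

\subsection{Infimal convolution}

\begin{lemma}\label{lem:conv}
Let $h_i$ be a $\Lambda$-supersolution in $\Omega_i$, $i=0,1$. Then
\[
h(z)=-\max\bigl\{|h_0(x)|^{1-t}|h_1(y)|^t:(1-t)x+ty=z\bigr\}
\]
is a $\Lambda$-supersolution in $\Omega_t$.
\end{lemma}

\begin{proof}
The function $h$ is continuous, not identically zero, and vanishes outside $\Omega_t$. Put $v_i=-\log(-h_i)$. Let $\phi$ touch $-\log(-h)$ from below at a point $z$ with $h(z)<0$, and write $p=D\phi(z)$, $H=D^2\phi(z)$. A pair $(x,y)$ realizing $h(z)$ is a local minimum point of
\[
(1-t)v_0(x)+tv_1(y)-\phi((1-t)x+ty).
\]
By the theorem on sums \cite[Theorem~3.2]{CIL}, for every $\eps>0$ there are $H_0,H_1\in S^n$ such that $(p,H_0)$ and $(p,H_1)$ lie in the closed second-order subjets of $v_0$ at $x$ and of $v_1$ at $y$, and \eqref{eq:block} holds with $H-\eps H^2$ in place of $H$. Since $\cS_\Lambda$ is open, \eqref{eq:logsuper} gives $H_i-p\otimes p\notin\cS_\Lambda$. Theorem~\ref{thm:matrix}(i) yields $H-\eps H^2-p\otimes p\notin\cS_\Lambda$. Let $\eps\to0$.
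\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{prop:rigid}
Let $n\ge3$, and let $\Omega_0,\Omega_1,\Omega\in\cD$ all have eigenvalue $1$, with $\Omega\supset\Omega_t$. Then $\Omega=\Omega_t$ is convex, and $\Omega_0,\Omega_1$ are translates of $\Omega$. Moreover, the eigenfunction $u$ of $\Omega$ satisfies $D^2(-\log(-u))>0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:conv} to eigenfunctions $u_0,u_1$ of $\Omega_0,\Omega_1$. By Lemma~\ref{lem:comp}, the resulting function is an eigenfunction $u$ of $\Omega$. In particular $\Omega=\Omega_t$. The smooth functions $v_i=-\log(-u_i)$ and $v=-\log(-u)$ tend to $+\infty$ at the respective boundaries, and
\begin{equation}\label{eq:infconv}
v(z)=\min\{(1-t)v_0(x)+tv_1(y):(1-t)x+ty=z\}.
\end{equation}
At any minimizing pair, $Dv_0(x)=Dv_1(y)=Dv(z)$ and the three Hessians satisfy \eqref{eq:block}. So Theorem~\ref{thm:matrix}(ii) applies whenever $Dv(z)\ne0$.

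\smallskip
\textbf{Step 1: convexity.} We obtain $D^2v\ge0$ on $\{Dv\ne0\}$. This set is dense because $\sigma_2(D^2v)>0$, so $D^2v\ge0$ in $\Omega$. Fix $z_0\in\Omega$. The set of $z\in\Omega$ with $[z_0,z]\subset\Omega$ is open. It is also relatively closed, since $v\le\max\{v(z_0),v(z)\}$ on such a segment and $v$ has compact sublevel sets. Hence $\Omega$ is convex.

We conclude strict convexity as in \cite{LMQS}. Minimizing $v(z)-p\cdot z$ shows that $Dv(\Omega)=\R^n$. By Sard's theorem $D^2v$ has rank $n$ somewhere, and by the constant rank theorem $D^2v>0$ everywhere. Let $z(p)$ denote the inverse of $Dv$.

\smallskip
\textbf{Step 2: translation.} Given $p$, let $x$ minimize $v_0(x)-p\cdot x$ and let $y$ minimize $v_1(y)-p\cdot y$. By \eqref{eq:infconv}, the point $(1-t)x+ty$ minimizes $v(z)-p\cdot z$. It therefore equals $z(p)$, and $(x,y)$ is a minimizing pair for it. This holds for every choice of $x$ and $y$, so $x=x(p)$ and $y=y(p)$ are unique, hence continuous in $p$.

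For $p\ne0$, since $\operatorname{rank}D^2v=n\ge3$, Theorem~\ref{thm:matrix}(ii) gives
\[
D^2v_0(x(p))=D^2v_1(y(p))=D^2v(z(p))>0 .
\]
By the inverse function theorem, $x(p)$, $y(p)$ and $z(p)$ have the same derivative on $\R^n\setminus\{0\}$. Thus $x(p)=z(p)+a_0$ and $y(p)=z(p)+a_1$ for all $p$, with $(1-t)a_0+ta_1=0$. In particular $\Omega+a_i\subset\Omega_i$. Then $(1-t)\Omega_0+t(\Omega+a_1)\subset\Omega$, and comparing support functions gives $\Omega_0\subset\Omega+a_0$. The same argument applies to $\Omega_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bm}]
Put $\rho_i=\lambda(\Omega_i)^{-1/4}$, $\rho=(1-t)\rho_0+t\rho_1$ and $t'=t\rho_1/\rho$. The sets $\Omega_i'=\Omega_i/\rho_i$ have eigenvalue $1$, and
\[
(1-t')\Omega_0'+t'\Omega_1'=\Omega_t/\rho\subset\Omega/\rho .
\]
Lemma~\ref{lem:conv}, applied with every $\Lambda>1$, gives $\lambda(\Omega/\rho)\le1$. This is \eqref{eq:bm}. If equality holds and the three sets lie in $\cD$, apply Proposition~\ref{prop:rigid} to $\Omega_0',\Omega_1',\Omega/\rho$. The converse follows from homogeneity.
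\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Existence and uniqueness are Lemmas~\ref{lem:exist} and~\ref{lem:comp}. After a dilation, apply Proposition~\ref{prop:rigid} with $\Omega_0=\Omega_1=\Omega$. (Compare \cite{BCR} for this route to log-concavity in the linear case.)
\end{proof}

\subsection{The torsion problem}

\begin{proof}[Proof of Theorem~\ref{thm:tor}]
Let $r_i=\sqrt{-u_i}$ and $r=\sqrt{-u}$. By the Borell--Brascamp--Lieb inequality \cite{BL} with exponent $1/2$, it suffices to show
\[
r((1-t)x+ty)\ge(1-t)r_0(x)+tr_1(y).
\]
If this fails, then for some $\theta>1$ the function $(1-t)r_0(x)+tr_1(y)-\theta r(z)$, with $z=(1-t)x+ty$, has a positive maximum on $\overline\Omega_0\times\overline\Omega_1$. At the maximum one of $x,y$ is an interior point, so $z\in\Omega$. By Hopf's lemma $r_i$ has infinite inward derivative on $\partial\Omega_i$, so both points are interior.

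There $p=-Dr_0=-Dr_1=-\theta Dr$, and $H_i=-D^2r_i$, $H=-\theta D^2r$ satisfy \eqref{eq:block}. Also
\[
r_iH_i-p\otimes p=\tfrac12D^2u_i\notin\cS_{1/4},\qquad\theta rH-p\otimes p=\tfrac12\theta^2D^2u\in\cS_{1/4}.
\]
In particular $H\in\Gamma_2$. Since $\bar r=(1-t)r_0+tr_1>\theta r$, we get $\bar rH-p\otimes p\in\cS_{1/4}$. Replacing $\xi_i$ by $r_i\xi_i$ shows that $r_0H_0$, $r_1H_1$, $\bar rH$ satisfy \eqref{eq:block} with weight $tr_1/\bar r$ in place of $t$. This contradicts Theorem~\ref{thm:matrix}(i).
\end{proof}

\section{Nonconvex sublevel sets for $3\le k\le n-1$}

Write points of $\R^n$ as $(y,x)\in\R^k\times\R^m$, with $m=n-k\ge1$ and $y=(y',y_k)$. We treat both problems together, taking $q=k$ for \eqref{eq:eig} and $q=0$ for \eqref{eq:tor}. The parameter $s>0$ is small, and constants are independent of $s$.

\subsection{The domain}
Let $B$ be the unit ball of $\R^k$. Let $U(y)$ be the radial convex solution of
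\[
\det D^2U=\kappa(-U)^q\quad\text{in }B,\qquad U(1)=0,\qquad U'(1)=1 .
\]
For $q=0$ this means $\kappa=1$ and $U=(|y|^2-1)/2$. For $q=k$, $\kappa$ is the Monge--Amp\`ere eigenvalue of $B$ \cite{Lions}. In both cases $D^2U>0$ in $B$ and $|U|\le1-|y|$. The equation $U''(U'/r)^{k-1}=\kappa(-U)^q$ shows that $U$ is smooth up to $\partial B$, with
\begin{equation}\label{eq:Uexp}
U(1-\delta)=-\delta+c_0\delta^{q+2}+O(\delta^{q+3}),\qquad c_0=\frac{\kappa}{(q+1)(q+2)} .
\end{equation}
As a function on $B\times\R^m$, $U$ is admissible and $\sigma_k(D^2U)=\kappa(-U)^q$.

For $\theta\in\R^{k-1}$, which has at least two coordinates because $k\ge3$, put
\[
g(\theta)=\cos\theta_1+\cos\theta_2,\qquad\ell(\theta,x)=(3+g(\theta))|x|-g(\theta).
\]
Let $D_s$ be the set of $(y,x)$ with $|y|<1$, $|x|<1/s$ and
\begin{equation}\label{eq:cuts}
1+y_k>s\,\theta\cdot y'-\tfrac12s^2|\theta|^2+s^2\ell(\theta,x)\qquad\text{for all }|\theta|\le s^{-1/4}.
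\end{equation}
It is open, convex and even in $x$. Choose a smooth uniformly convex domain $\Omega_s\Subset D_s$, even in $x$, that contains all points of $D_s$ at distance at least $s^3$ from $\partial D_s$. Such a domain exists by smooth approximation of convex bodies, followed by Minkowski averaging with the reflected body.

Suppose $|y|\le1$, $|x|\le1/s$ and \eqref{eq:cuts} fails. Then $1+y_k\le\frac12|y'|^2+s^2(5|x|+2)$, so $1-|y|^2\le2s^2(5|x|+2)$. Also $|y+e_k|^2\le2(1+y_k)\le2s^{3/4}|y'|+Cs$. Consequently, if $|y|\le1$, $|x|\le1/s-1$ and $(y,x)\notin\Omega_s$, then
\begin{equation}\label{eq:geom}
1-|y|\le Cs^2(1+|x|),\qquad\text{and either }\ 1-|y|\le s^3\ \text{ or }\ |y+e_k|\le C\sqrt s .
\end{equation}

Let $u$ be the admissible solution of $\sigma_k(D^2u)=\lambda_s(-u)^q$ in $\Omega_s$ with zero boundary values. Here $\lambda_s=\lambda_k(\Omega_s)$ if $q=k$, and $\lambda_s=1$ if $q=0$. We prove that $u$ has a nonconvex sublevel set for all small $s$. Arguing by contradiction, \emph{we assume that all sublevel sets of $u$ are convex, along a sequence $s\to0$.}

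\subsection{Comparison with the cylinder}

\begin{proposition}\label{prop:global}
We have $\lambda_s\to\kappa$. After multiplying $u$ by a positive constant when $q=k$,
\[
0\le u-U\le Cs^2\qquad\text{in }\Omega_s\cap\{|x|\le2\}.
\]
\end{proposition}

\begin{proof}
Let $A=(\sigma_k^{ij}(D^2U))=\operatorname{cof}D_y^2U\oplus\sigma_{k-1}(D_y^2U)I_m$. This matrix is bounded, positive definite for $|y|<1$, and divergence free. Put $L=A^{ij}\partial_{ij}$.

If $q=0$, then $u\ge U$ by comparison, and $L(u-U)\ge0$ by \eqref{eq:garding}. The function $\Theta=1+|x|^2-2mU$ satisfies $L\Theta=0$. By \eqref{eq:geom}, $u-U\le Cs^2\Theta$ on $\partial\Omega_s$, hence also in $\Omega_s$.

From now on $q=k$. With $\omega=k\kappa|U|^{k-1}$ and $\mu=(\lambda_s/\kappa)^{1/k}$, \eqref{eq:garding} gives
\begin{equation}\label{eq:lin}
LU=\omega|U|,\qquad Lu\ge\mu\omega|u| .
\end{equation}

\textbf{Step 1: $1\le\mu\le1+Cs^2$.} The lower bound follows by comparing Hessians at a maximum point of $u/U$. For the upper bound, let $\phi$ be Lipschitz with compact support in $\Omega_s$. Multiplying \eqref{eq:lin} by $\phi^2/|u|$ and integrating by parts gives
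\[
\mu\int\omega\phi^2\le\int A[D\phi].
\]
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Take $\phi=\chi(2s|x|)\phi_0(y)$, where
\[
\phi_0=\Bigl(|U|-s^2-C_1s\,\chi\Bigl(\frac{|y+e_k|}{C_1\sqrt s}\Bigr)\Bigr)_+ .
\]
For large $C_1$, \eqref{eq:geom} shows that $\phi$ has compact support in $\Omega_s$. The last term inside $\phi_0$ is $O(s)$, has gradient $O(\sqrt s)$, and is supported in a set of volume $O(s^{k/2})$. Since $\int_BA[DU]=\int_B\omega U^2$, we find
\[
\int_BA[D\phi_0]\le\int_B\omega U^2+Cs^{(k+1)/2},\qquad\int_B\omega\phi_0^2\ge\int_B\omega U^2-Cs^2 .
\]
The $x$-derivatives add $O(s^2)$ to the Rayleigh quotient. As $k\ge3$, the claim follows.

\smallskip
\textbf{Step 2: a contact point.} The function $W=U+s^2U^2$ is negative and admissible in $B\times\R^m$, and
\[
\sigma_k(D^2W)=(1+2s^2U)^k\kappa|U|^k+2s^2(1+2s^2U)^{k-1}r^{1-k}(U')^{k+1}.
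\]
By Step~1,
\begin{equation}\label{eq:W}
s^2\bigl((U')^{k+1}-C|U|^k\bigr)\le\sigma_k(D^2W)-\lambda_s|W|^k\le Cs^2 .
\end{equation}
The left side is positive for $r_0\le|y|<1$, with $r_0<1$ independent of $s$.

Normalize $u$ by $\max u/W=1$, and put $\zeta=u-W$. Then $0\le\zeta\le1$. By uniqueness $u$ is even in $x$, so convexity of its sublevel sets gives $u(y,0)\le u(y,x)$. Hence $\zeta$ vanishes at a point $(y^*,0)\in\Omega_s$. There $D^2u\ge D^2W$, so \eqref{eq:W} forces $|y^*|<r_0$.

\smallskip
\textbf{Step 3: a Harnack inequality.} Fix $r\in[r_0,1)$. We claim that for small $s$, all $|x_0|\le s^{-1/2}$, and $Q=\{|y|\le r,\ |x-x_0|\le1\}$,
\begin{equation}\label{eq:harnack}
\sup_Q\zeta\le C_r\bigl(\inf_Q\zeta+s^2\bigr).
\end{equation}
In proving this, constants may depend on $r$. By \eqref{eq:geom}, any fixed compact subset of $B\times\R^m$, translated by $(0,x_0)$, lies in $\Omega_s$ for small $s$.

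Since $\zeta\le1$, we may assume $\inf_Q\zeta\le\frac12\min_Q|W|$. Then $-u\ge c>0$ at a point of $Q$, and by the gradient estimate $-u\ge c/2$ on a ball of fixed radius. As $-u$ is positive and superharmonic, $-u\ge c'>0$ on a fixed compact neighborhood $Q'$ of $Q$. Let
\[
w=\eps\bigl(|y|^2-2-\vartheta|x-x_0|^2\bigr),
\]
where $\vartheta>0$ is so small that $D^2w\in\Gamma_k$, and $\eps>0$ is so small that $w\ge-c'/2$ on $Q'$. The set $\{u<w\}$ contains $Q'$ and lies in $\{|U|\ge\eps,\ \eps\vartheta|x-x_0|^2\le1\}$. The gradient estimate and \eqref{eq:pog} therefore give $|D^2u|\le C$ on $Q'$.

On $Q'$, both $D^2u$ and $D^2W$ now range in a fixed compact subset of $\Gamma_k$. Subtracting the equations and using \eqref{eq:W}, we obtain
\[
a^{ij}\zeta_{ij}+\gamma_0\zeta=O(s^2),
\]
with $(a^{ij})$ uniformly elliptic and $\gamma_0$ bounded. The Krylov--Safonov inequality \cite[Theorems~9.20 and~9.22]{GT} gives \eqref{eq:harnack}.

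Starting from $\zeta(y^*,0)=0$, iterate \eqref{eq:harnack} with $r=r_0$, moving $x_0$ in unit steps. Then apply it once more with a general $r$. This gives $\gamma>0$, independent of $r$, such that for small $s$
\begin{equation}\label{eq:growth}
\zeta\le C_r's^2e^{\gamma|x|}\qquad\text{in }\Omega_s\cap\{|y|\le r\}.
\end{equation}
For $|x|>s^{-1/2}$ this bound is trivial, since $\zeta\le1$.

\smallskip
\textbf{Step 4: the boundary strip.} Put $Z=u-U=\zeta+s^2U^2\ge0$. By \eqref{eq:lin} and $\mu\ge1$, we have $(L+\omega)Z\ge0$. The radial eigenvalue of $A$ is $(U'/r)^{k-1}$, which is bounded below near $r=1$. So in $\{1-\delta<|y|<1\}$ the positive function
\[
\Theta=\cosh(\gamma|x|)\bigl(2-\delta^{-2}(1-|y|)^2\bigr)
\]
satisfies
\[
(L+\omega)\Theta\le\cosh(\gamma|x|)\bigl(-c\delta^{-2}+C\delta^{-1}+C(1+\gamma^2)\bigr)<0
\]
for a small fixed $\delta$. Hence $Z/\Theta$ has no positive interior maximum in $\Omega_s\cap\{|y|>1-\delta\}$. On the boundary of this set, $Z\le Cs^2\Theta$ by \eqref{eq:geom} and by \eqref{eq:growth} with $r=1-\delta$. The same bound follows inside. Together with \eqref{eq:growth}, this proves the proposition.
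\end{proof}

\subsection{The boundary layer}
Put $d=s^{2/(q+2)}$, so that $s^2/d\to0$. Introduce coordinates $(\xi,t)\in\R^{k-1}\times\R$ and a function $\tilde u$ by
\[
y'=s\xi,\qquad1+y_k=d\,t,\qquad u=-d\,t+s^2\tilde u(\xi,t,x).
\]
(From here on $t$ denotes this coordinate.) We work in boxes $|\xi|\le R$, $0\le t\le T$, $\frac12\le|x|\le\frac32$, intersected with the rescaled domain. Terms $o(1)$ tend to zero uniformly on each fixed box as $s\to0$. We record three facts.

First, $1-|y|=d\,t-\frac12s^2|\xi|^2+o(s^2)$. By \eqref{eq:Uexp} and Proposition~\ref{prop:global}, there is a constant $C_0$, \emph{independent of the box}, such that for small $s$
\begin{equation}\label{eq:C0}
|\tilde u-P_0|\le C_0,\qquad P_0=\tfrac12|\xi|^2+c_0t^{q+2}.
\end{equation}

Second, let
\[
\Phi(\xi,x)=\max_{\theta\in\R^{k-1}}\bigl\{\xi\cdot\theta-\tfrac12|\theta|^2+\ell(\theta,x)\bigr\}.
\]
In a fixed box the maximizing $\theta$ is bounded, and $\Phi\ge\frac12|\xi|^2+\frac12$. The unit sphere is given there by $1+y_k=s^2(\frac12|\xi|^2+o(1))$. So in the box $\partial D_s$ is the graph $1+y_k=s^2\Phi$, and $\partial\Omega_s$ lies within vertical distance $O(s^3)$ of it. Therefore
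\begin{equation}\label{eq:bdry}
t=o(1)\quad\text{and}\quad\tilde u=\Phi(\xi,x)+o(1)\qquad\text{on }\partial\Omega_s .
\end{equation}

Third, $D^2u=S\,D^2\tilde u\,S$ with $S=\operatorname{diag}(I_{k-1},s/d,sI_m)$ and $(s/d)^2=d^q$. Every principal minor that involves an $x$-variable carries a factor $s^2=d^{q+2}$. Thus, for each fixed smooth $\varphi(\xi,t,x)$,
\begin{equation}\label{eq:limit}
d^{-q}\sigma_k(S\,D^2\varphi\,S)=\det D^2_{\xi,t}\varphi+o(1),\qquad d^{-q}\sigma_k(D^2u)=\kappa t^q+o(1).
\end{equation}

To solve the limit equation approximately, let $a$ be the positive decreasing solution of
\[
a''=\kappa t^qa,\qquad a(0)=1 .
\]
It decays at least exponentially. Let $b$ solve
\begin{equation}\label{eq:b}
b''=\kappa t^q(2b+a^2),\qquad b(0)=0,\qquad-a\le b\le0 .
\end{equation}
Such a solution exists because $-a$ is a subsolution and $0$ is a supersolution. The equation shows that $b\not\equiv0$. Put
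\[
G(t,\tau)=c_0t^{q+2}+3+\tau\,(3+2a(t))+\tau^2b(t).
\]

\begin{proposition}\label{prop:local}
There is a constant $C_2$ with the following property. If $|x_0|=1+\tau$, $|\tau|\le\frac14$, and $t_s\to t_0>0$, then
\[
\limsup_{s\to0}\,\bigl|\tilde u(0,t_s,x_0)-G(t_0,\tau)\bigr|\le C_2|\tau|^3 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: an approximate solution in dual variables.} Define
\[
H(\theta,t)=\tfrac12|\theta|^2-c_0t^{q+2}-3(1+\tau)-\tau a(t)g(\theta)-\tau^2b(t)\cos\theta_1\cos\theta_2 .
\]
Then $H(\theta,0)=\frac12|\theta|^2-\ell(\theta,x_0)$, $H(0,t)=-G(t,\tau)$, and $\frac12I\le D_\theta^2H\le\frac32I$. Using $|b|\le a\le1$, we compute
\[
\det D_\theta^2H=1+\tau ag+\tau^2(2b+a^2)\cos\theta_1\cos\theta_2+O(|\tau|^3a^2).
\]
By the equations for $a$ and $b$, the quantity $\mathcal N[H]=H_{tt}+\kappa t^q\det D_\theta^2H$ satisfies
\[
|\mathcal N[H]|\le C_3|\tau|^3t^qa^2 .
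\]
Let $f(t)=C_3\int_0^\infty\min\{t,\varrho\}\varrho^qa(\varrho)^2\,d\varrho$. Then $f''=-C_3t^qa^2$ and $0\le f\le C_2$ for some constant $C_2$.

\smallskip
\textbf{Step 2: barriers.} Given a small $\eps>0$, put $T=(C_0+6)/\eps$ and
\[
E=|\tau|^3f(t)+\eps\bigl(2+t-t^2/T^2\bigr)+\eps'|\theta|^2 .
\]
Choose $\eps'>0$ so small that, for $0\le t\le T$, both $H+E$ and $H-E$ are uniformly convex in $\theta$ and
\[
\mathcal N[H+E]\le-\eps/T^2,\qquad\mathcal N[H-E]\ge\eps/T^2 .
\]
Let $\underline V(\xi,t)$ and $\overline V(\xi,t)$ be the Legendre transforms in $\theta$ of $H+E$ and $H-E$. They are smooth. If $V$ is the transform of $F$, then $D_\xi^2V=(D_\theta^2F)^{-1}$, and the Schur complement of this block in $D^2_{\xi,t}V$ is $-F_{tt}$. So $\det D^2_{\xi,t}V=-F_{tt}/\det D_\theta^2F$. It follows that, for $0\le t\le T$,
\begin{equation}\label{eq:strict}
D^2_{\xi,t}\underline V>0,\qquad\det D^2_{\xi,t}\underline V>\kappa t^q>\det D^2_{\xi,t}\overline V .
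\end{equation}
Since $|H-\frac12|\theta|^2+c_0t^{q+2}|\le5$ and $E\ge\eps(1+t)+\eps'|\theta|^2$, we also have
\begin{equation}\label{eq:Vbounds}
\underline V\le P_0+5-\eps t-\frac{\eps'|\xi|^2}{1+2\eps'},\qquad\overline V\ge P_0-5+\eps t+\eps'|\xi|^2,
\end{equation}
and $\underline V(\xi,0)+\eps\le\Phi(\xi,x_0)\le\overline V(\xi,0)-\eps$.

\smallskip
\textbf{Step 3: comparison.} Choose $R$ with $\eps'R^2/(1+2\eps')\ge C_0+6$. Put $\rho=\eps/10$, $N=(C_0+6)/\rho^2$, and
\[
\underline\varphi=\underline V-N|x-x_0|^2,\qquad\overline\varphi=\overline V+N|x-x_0|^2 .
\]
Consider the part of the rescaled domain where $|\xi|<R$, $t<T$ and $|x-x_0|<\rho$. For small $s$ we have $\underline\varphi<\tilde u<\overline\varphi$ on its boundary. Indeed, where $|\xi|=R$, $t=T$ or $|x-x_0|=\rho$, this follows from \eqref{eq:C0} and \eqref{eq:Vbounds}. On $\partial\Omega_s$ it follows from \eqref{eq:bdry} and $|\Phi(\xi,x)-\Phi(\xi,x_0)|\le5\rho=\eps/2$.

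The matrix $S\,D^2\underline\varphi\,S$ lies in $\Gamma_k$ for small $s$. For $j\le k-1$ its $j$-th symmetric function is at least $\sigma_j(D_\xi^2\underline V)-O(s^2)>0$, and its $k$-th is positive by \eqref{eq:limit} and \eqref{eq:strict}. At an interior minimum of $\tilde u-\underline\varphi$ we would therefore have $\sigma_k(D^2u)\ge\sigma_k(S\,D^2\underline\varphi\,S)$. This contradicts \eqref{eq:limit} and \eqref{eq:strict}. At an interior maximum of $\tilde u-\overline\varphi$ we would have $S\,D^2\overline\varphi\,S\ge D^2u\in\Gamma_k$, which gives the same contradiction. Hence $\underline\varphi\le\tilde u\le\overline\varphi$ in the region.

The functions $H\pm E$ are even and convex in $\theta$. So $\underline V(0,t)=G(t,\tau)-E(0,t)$ and $\overline V(0,t)=G(t,\tau)+E(0,t)$. The upper limit in the statement is thus at most $C_2|\tau|^3+\eps(2+t_0)$. Let $\eps\to0$.
\end{proof}

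\subsection{Completion of the counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Choose $t_0>0$ with $\beta=-b(t_0)>0$. Choose $0<\tau\le\frac14$ with $C_2\tau<\beta/2$, and a unit vector $e\in\R^m$. Put $c_\pm=G(t_0,\pm\tau)+\frac12\beta\tau^2$, and let $X_\pm\in\Omega_s$ be the points with
\[
\xi=0,\qquad t=t_0+(s^2/d)\,c_\pm,\qquad x=(1\pm\tau)e .
\]
By Proposition~\ref{prop:local}, for small $s$,
\[
\frac{u(X_\pm)+d\,t_0}{s^2}=\tilde u(X_\pm)-c_\pm\le C_2\tau^3-\tfrac12\beta\tau^2+o(1)<0 .
\]
The midpoint $X$ of $X_+$ and $X_-$ has $x=e$, and $\frac12(c_++c_-)=G(t_0,0)-\frac12\beta\tau^2$. Proposition~\ref{prop:local}, applied with $|x_0|=1$, gives
\[
\frac{u(X)+d\,t_0}{s^2}=\tfrac12\beta\tau^2+o(1)>0 .
\]
Thus $\{u<-d\,t_0\}$ contains $X_+$ and $X_-$ but not their midpoint, contrary to our assumption. The domains $\Omega_s$ do not depend on $q$, so for small $s$ the same domain serves for both \eqref{eq:eig} and \eqref{eq:tor}.
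\end{proof}

\end{document}
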